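\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the $1+\sqrt e/2$ Lower Bound\\ for Online Vertex Cover under Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Lu's theorem that every randomized integral or fractional algorithm for online vertex cover under vertex arrivals has competitive ratio at least $1+\sqrt e/2$, already on bipartite graphs and against an oblivious adversary.
The proof follows one number along a growing complete bipartite graph: the sum of the average weights of the two sides.
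If an algorithm had ratio $1+\sqrt e/2-\eps$, one more block of vertices could always raise this sum by $\eps$, although it never exceeds $2$.
This replaces the integral recurrence, the scaling limit, and the classification of fixed points in the original proof.
It also shows that $O(1/\eps)$ blocks suffice.
\end{abstract}

\section{Introduction}

An algorithm for online vertex cover sees a graph one vertex at a time, each vertex coming with its edges to the earlier ones.
It has to keep all visible edges covered, and it may add to its cover but never remove anything.
Its competitive ratio compares its expected cost with the size of a minimum vertex cover.

If the graph is bipartite and one side is present from the start, the problem generalizes ski rental and the optimal ratio is $e/(e-1)$ \citep{KarlinEtAl1994,WangWong2015}.
For the case in which all vertices arrive online, \citet{WangWong2015} designed a $1.901$-competitive fractional algorithm and proved a lower bound of about $1.753$.
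\citet{Lu2026} raised the lower bound to $1+\sqrt e/2\approx1.824$.\footnote{We refer throughout to the version of arXiv:2608.09210 named in the bibliography. The same record is also listed as \emph{Tight Lower Bounds for Online Vertex Cover under Vertex Arrivals}, a title that suggests a revision with stronger bounds. We have not seen that text, and we do not claim that $1+\sqrt e/2$ is the best constant known.}
In two neighboring problems, the guarantee of Wang and Wong is optimal for fractional matching \citep{Tang2026}, and the optimal ratio for vertex cover under edge arrivals is $2$ \citep{TangZhang2026}.

\paragraph{Our result.}
We give a new, self-contained proof of Lu's theorem.

\begin{theorem}[\citealp{Lu2026}]\label{thm:main}
Let $\mathcal A$ be a randomized online vertex cover algorithm, integral or fractional, and let $c<1+\sqrt e/2$.
Then some finite bipartite vertex-arrival input $\sigma$, chosen independently of the random bits of $\mathcal A$, satisfies
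\[
\mathbb E[\ALG_{\mathcal A}(\sigma)]>c\,\OPT(\sigma).
\]
Hence the optimal competitive ratio is at least $1+\sqrt e/2$, both on bipartite and on general graphs.
\end{theorem}

The algorithm may be told the side of each arriving vertex.
For $c=1+\sqrt e/2-\eps$, our input has $O(1/\eps)$ blocks and $2^{O(1/\eps)}$ vertices.

\paragraph{Proof idea.}
Suppose the ratio is $1+\beta$.
On $K_{m,n}$, let $p$ and $q$ be the average weights of the two sides, and call $s=p+q-1$ the \emph{overlap}.
Consider two continuations, each of which enlarges one side until it is $\sqrt e$ times as large as the other.
Competitiveness forces the average of the enlarged side to end at $\beta/\sqrt e$ or below.
But an average can only fall at a rate bounded by the overlap, when the size of the side is measured on a logarithmic scale.
On that scale the two continuations have lengths $\frac12+\ln\frac nm$ and $\frac12+\ln\frac mn$, which add up to $1$.
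So if $S$ is the largest overlap met along them, then up to rounding
\[
1+s=p+q\le\frac{2\beta}{\sqrt e}+S.
\]
For $\beta<\sqrt e/2$ this makes $S$ larger than $s$ by a fixed amount.
The overlap is bounded, so this cannot happen over and over.

\paragraph{Relation to the previous proof.}
The alternating complete bipartite inputs and the budget on one side (Lemma~\ref{lem:budget}) go back to \citet{WangWong2015}.
We use the finite form of the budget given by \citet{Lu2026}, who also bounds the weight of a new vertex through the average of the opposite side, as we do.
Lu turns these facts into a discrete recurrence, proves that it converges to an integral recurrence, passes to a monotone limit, and classifies the integrable fixed points $D$ by solving a differential equation.
One step of that classification shows that $D(t)+D(1/t)$ is constant on an interval, and this is what suggests looking at $p+q$.
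Our contribution is to use $p+q$ as a potential on the algorithm's own weights (Lemmas~\ref{lem:dilution} and~\ref{lem:increment}), which makes all four steps unnecessary.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:averages} proves two inequalities for average weights, and Section~\ref{sec:increment} derives Theorem~\ref{thm:main} from them.
Section~\ref{sec:discussion} contains remarks that the proof does not need.

\section{Preliminaries}\label{sec:prelim}

A fractional algorithm gives each arrived vertex a weight in $[0,1]$.
Weights never decrease, and after every arrival the two ends of each edge have total weight at least $1$.
The cost is the sum of the weights.
An integral algorithm is the special case in which all weights are $0$ or $1$.
An algorithm $\mathcal A$ is $c$-competitive if $\mathbb E[\ALG_{\mathcal A}(\sigma)]\le c\,\OPT(\sigma)$ for all finite inputs $\sigma$.

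\subsection{Expected weights}

As is standard, we work with expectations.
From now on, the \emph{weight} of a vertex after an input $\sigma$ means the expected value of the weight it has once $\mathcal A$ has processed $\sigma$.
By linearity of expectation, these weights lie in $[0,1]$, cover every edge, do not decrease when $\sigma$ is extended, and sum to $\mathbb E[\ALG_{\mathcal A}(\sigma)]$.
They are determined by $\mathcal A$ and $\sigma$, so an oblivious adversary can use them to choose its input.

\subsection{Complete bipartite inputs}

Our inputs are finite words over $\{L,R\}$.
The letter $L$ is the arrival of a left vertex adjacent to all earlier right vertices, and $R$ is defined symmetrically.
A \emph{block} is a run of equal letters.
A word $\sigma$ with $m\ge1$ letters $L$ and $n\ge1$ letters $R$ has \emph{sizes} $(m,n)$ and builds the graph $K_{m,n}$.
Let $p(\sigma)$ and $q(\sigma)$ be the average weights of its left and right vertices, and define its \emph{overlap} by
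\[
s(\sigma)=p(\sigma)+q(\sigma)-1.
\]
Then $0\le s(\sigma)\le1$, where the lower bound is the average of the $mn$ edge constraints.

\section{Two Inequalities for Average Weights}\label{sec:averages}

In both lemmas, $\sigma$ is a word with sizes $(m,n)$.
Both also hold with the two sides exchanged.
The first says that a large side must have a small average.

\begin{lemma}[Budget]\label{lem:budget}
If $\mathbb E[\ALG_{\mathcal A}(\sigma L^n)]\le(1+\beta)\OPT(\sigma L^n)$, then $p(\sigma)\le\beta n/m$.
\end{lemma}

\begin{proof}
In $\sigma L^n$, the $n$ new vertices can be matched to the $n$ right vertices, so these $2n$ vertices have total weight at least $n$.
The old left vertices still have total weight at least $m\,p(\sigma)$.
As $\OPT(\sigma L^n)=n$, we get $m\,p(\sigma)+n\le(1+\beta)n$.
\end{proof}

The second says that an average can fall quickly only if the overlap is large.

\begin{lemma}[Dilution]\label{lem:dilution}
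For every algorithm, $p(\sigma)\le p(\sigma L)+s(\sigma L)/m$.
\end{lemma}

\begin{proof}
Write $p',q',s'$ for the values at $\sigma L$.
The new vertex is adjacent to every right vertex, so its weight is at least $1-q'=p'-s'$.
The old left vertices lose no weight.
Hence $(m+1)p'\ge m\,p(\sigma)+p'-s'$, which rearranges to the claim.
\end{proof}

\section{The Overlap Increment}\label{sec:increment}

Fix $0<\eps<\sqrt e/2$, and put $\beta=\sqrt e/2-\eps$ and $N=\lceil20/\eps\rceil$.
Call a word \emph{balanced} if its sizes satisfy
\[
m,n\ge N\qquad\text{and}\qquad 1/\sqrt e\le m/n\le\sqrt e.
\]

\subsection{Adding one block}

\begin{lemma}[Increment]\label{lem:increment}
Suppose that $\mathcal A$ is $(1+\beta)$-competitive and that $\sigma$ is balanced.
Then some balanced word of the form $\sigma L^j$ or $\sigma R^j$ has overlap at least $s(\sigma)+\eps$.
\end{lemma}

\begin{proof}
Let $S\in[0,1]$ be the largest overlap among the finitely many balanced words $\sigma L^j$ and $\sigma R^j$ with $j\ge0$.
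Let $(m,n)$ be the sizes of $\sigma$, and append left vertices until there are $M=\lfloor\sqrt e\,n\rfloor\ge m$ of them.
Every word along the way is balanced.
Lemma~\ref{lem:dilution} at each step and Lemma~\ref{lem:budget} at the end give
\[
p(\sigma)\le\frac{\beta n}{M}+S\sum_{i=m}^{M-1}\frac1i.
\]
Since $\sqrt e\,n<M+1$ and $M\ge m\ge N$, we have
\[
\frac{\beta n}{M}\le\frac{\beta}{\sqrt e}+\frac1N
\qquad\text{and}\qquad
\sum_{i=m}^{M-1}\frac1i\le\frac1m+\ln\frac Mm\le\frac1N+\frac12+\ln\frac nm.
\]
This proves the first of the following inequalities, and appending right vertices to $\sigma$ instead proves the second:
\begin{equation}\label{eq:two-sides}
\begin{aligned}
p(\sigma)&\le\frac{\beta}{\sqrt e}+S\Bigl(\frac12+\ln\frac nm\Bigr)+\frac2N,\\
q(\sigma)&\le\frac{\beta}{\sqrt e}+S\Bigl(\frac12+\ln\frac mn\Bigr)+\frac2N.
\end{aligned}
\end{equation}
When we add them, the logarithms cancel and leave $1+s(\sigma)\le2\beta/\sqrt e+S+4/N$.
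Therefore
\[
S-s(\sigma)\ge\frac{2\eps}{\sqrt e}-\frac4N\ge\frac{6\eps}{5}-\frac{\eps}{5}=\eps.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps$ so small that $c\le1+\beta$, and suppose that $\mathcal A$ is $(1+\beta)$-competitive on all words.
The word $L^NR^N$ is balanced and has nonnegative overlap.
Applying Lemma~\ref{lem:increment} $k=\lfloor1/\eps\rfloor+1$ times yields a word with overlap at least $k\eps>1$, which is impossible.
So some word $\sigma$ has $\mathbb E[\ALG_{\mathcal A}(\sigma)]>(1+\beta)\OPT(\sigma)\ge c\,\OPT(\sigma)$.
This word is a finite bipartite input, and it depends on $\mathcal A$ only through expected weights.
It is also a valid input for the problem on general graphs.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\paragraph{Size of the input.}
The proof describes an adversary that starts from $L^NR^N$ and repeatedly moves to the balanced one-block extension of largest overlap.
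Each of the $k$ rounds uses competitiveness on just two words, through Lemma~\ref{lem:budget}, so one of these $2k$ words is the hard input.
A round multiplies the size of the larger side by at most $\sqrt e$.
The hard input therefore has at most $k+2$ blocks and at most $3Ne^{k/2}$ vertices.

\paragraph{Variants of the model.}
Lu notes that the bound survives a known number of vertices and an additive constant, and our proof covers both.
The size bound above does not depend on $\mathcal A$, so it can be announced in advance and the input padded with isolated vertices.
If the cost may be $(1+\beta)\OPT+b$ for a constant $b\ge0$, then Lemma~\ref{lem:budget} gives $p(\sigma)\le(\beta n+b)/m$.
Each line of \eqref{eq:two-sides} gains a term $b/N$, and it suffices to take $N=\lceil(20+10b)/\eps\rceil$.

\paragraph{The limit of the argument.}
The ratio $\sqrt e$ in the definition of a balanced word is the one for which $S$ has coefficient exactly $1$ in the sum of the two lines of \eqref{eq:two-sides}.
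At $\beta=\sqrt e/2$ the increment disappears.
Indeed, on balanced words the values
\[
p=\frac34+\frac12\ln\frac nm,\qquad q=\frac34+\frac12\ln\frac mn
\]
lie in $[0,1]$ and have constant overlap $1/2$.
They satisfy the conclusions of Lemmas~\ref{lem:budget} and~\ref{lem:dilution}, by $\ln z\le z-1$ at $z=\sqrt e\,n/m$ and at $z=1+1/m$, respectively.
This is the critical fixed point of \citet{Lu2026}, written in terms of averages.
Averages ignore how the weight is spread within a side.
We leave open whether an equally short argument that uses this information can reach the ratio $1.901$ of Wang and Wong.

\end{document}
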